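\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\Span}{\mathrm{span}}
\newcommand{\cF}{\mathcal{F}}

\title{A Short Proof of Spectral CSP Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Khanna, Putterman, and Sudan showed that every field-affine CSP on $n$ variables over $\F_p$ has a $(1\pm\eps)$ spectral sparsifier with $\widetilde{O}(n^2\log^2(p)/\eps^2)$ constraints, and that one can be found in randomized polynomial time. Their proof reduces the problem to efficient sparsification of weighted linear codes, which is itself a substantial theorem.

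We give a complete proof in about two pages. It assumes no sparsification theorem, and its only outside ingredient is Hoeffding's inequality. The algorithm repeatedly sets aside disjoint greedy bases and deletes a random half of the remaining constraints. The analysis is a pigeonhole argument over these bases, and it handles arbitrary weights directly. The sparsifier has $O(n^2\log(np/\eps)/\eps^2)$ constraints.
\end{abstract}

\section{Introduction}

A sparsifier replaces a large weighted object by a small re-weighted part of it that answers every query in some class almost correctly. For constraint satisfaction problems (CSPs), Khanna, Putterman, and Sudan \cite{KPS25b} proposed taking the queries to be the energies of fractional assignments. Their main theorem constructs sparsifiers of near-quadratic size for all field-affine CSPs. In this note we prove that theorem from first principles. We begin with the results on which the existing proof depends.

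\subsection{Background}

\subsubsection{(Spectral) CSP Sparsification}

Cut sparsifiers of graphs \cite{BK96} have been generalized in two directions. Spectral sparsifiers of graphs \cite{ST11} and hypergraphs \cite{SY19} enlarge the class of queries from cuts to real vectors. CSP sparsifiers \cite{KK15} keep the queries discrete, but replace edges by general constraints. The notion introduced in \cite{KPS25b} contains both. The proof there fixes an ordering of the variables, factors the resulting quadratic form through a crossing matrix, and applies a copositivity criterion from \cite{SY19}. This leaves the task of sparsifying a weighted linear code of dimension $O(n^2)$.

\subsubsection{Code Sparsification}

Most of the difficulty lies in this last task. Codes of dimension $d$ were shown to have sparsifiers of size near-linear in $d$ in \cite{KPS24}, and a polynomial-time construction followed in \cite{KPS25a}. These proofs decompose the code, count its light codewords with a contraction algorithm, and use further reductions to handle weights and to remove the dependence on the block length. Quanrud's theorem on quotients of matroids \cite{Qua24} gives another efficient route, through a strength decomposition.

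Later work extends sparsification to non-linear codes \cite{BG25, BGP26, LMW26}. For binary linear codes, Basu, Kothari, Meka, and Tudose \cite{BKMT26} obtain size $O(d/\eps^2)$ by a short argument. It rests on the convex-geometric theorems of Reis and Rothvoss \cite{RR26}, and the algorithm takes time exponential in $d$.

\subsection{Our Contributions}

We first recall the definitions of \cite{KPS25b}.

\begin{definition}
A CSP $C$ on $n$ variables consists of constraints $c_1,\dots,c_m:\zo^n\to\zo$ with weights $w_1,\dots,w_m\ge 0$. It is \emph{field-affine} over $\F_p$, for a prime $p$, if each constraint applies a predicate of the form $\mathbf{1}[a_1y_1+\dots+a_ry_r\neq b \bmod p]$ to a tuple of the variables. The prime and the coefficients are part of the input.
\end{definition}

\begin{definition}
Given $x\in[0,1]^n$ and a threshold $\theta$, let $x^{(\theta)}\in\zo^n$ indicate the coordinates of $x$ that are at least $\theta$. With $\theta$ uniform in $[0,1]$, the \emph{energy} of $x$ is
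\[
Q_C(x)=\sum_{i=1}^m w_i\cdot\Pr_\theta\big[c_i(x^{(\theta)})=1\big]^2 .
\]
A CSP $\hat C$ with the same constraints and new weights $\hat w_i\ge 0$ is a \emph{$(1\pm\eps)$ spectral sparsifier} of $C$ if $Q_{\hat C}(x)\in(1\pm\eps)Q_C(x)$ for all $x\in[0,1]^n$. Its \emph{size} is the number of non-zero weights.
\end{definition}

Our contribution is an elementary proof of the following statement.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that takes $\eps\in(0,1)$ and a field-affine CSP $C$ over $\F_p$ with $n$ variables and $m$ constraints, runs in time $\mathrm{poly}(n,m,\log p)$, and with probability at least $1-1/n^2$ returns a $(1\pm\eps)$ spectral sparsifier of $C$ of size
\[
O\big(n^2\log(np/\eps)/\eps^2\big).
\]
\end{theorem}

The arity and the weights are unrestricted, and different constraints may use different predicates. With the usual convention $\widetilde O(f)=f\cdot\mathrm{polylog}(f)$, this contains the $\widetilde O(n^2\log^2(p)/\eps^2)$ bound that is the main theorem of \cite{KPS25b}. Remark~\ref{rmk:field} removes $p$ from the size altogether. We do not address the Cheeger inequality of that paper, which is a separate result.

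\subsection{Technical Overview}

\subsubsection{Writing the Energy as an Average}

The square of a probability is the probability of two independent successes. So the energy is the expected weight of the constraints satisfied by both of two independent roundings of $x$. Two affine forms are both non-zero exactly when their product is non-zero, and the product is linear in $(n+1)^2$ monomials. The energy is therefore an average of codeword weights in one fixed code.

\subsubsection{Counting Through Disjoint Bases}

To shrink a code of dimension $d$ and length $m$, we set aside $k\approx m/2d$ disjoint independent sets of coordinates, each spanning the remaining coordinates $R$. We then delete or double each coordinate of $R$ at random. Suppose that the independent set on which a codeword is sparsest contains $s$ of its non-zero entries. These $s$ entries determine the codeword on $R$, so there are only $(mp)^{O(s)}$ cases to consider. On the other hand, the codeword has at least $ks$ non-zero entries that are left untouched. A relative error of $\delta$ therefore has probability $e^{-\Omega(\delta^2ks)}$, and a union bound succeeds with $\delta^2\approx\log(mp)/k$.

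To handle weights, we build the independent sets greedily from the heaviest coordinate down. The argument above then applies to the $t$ heaviest coordinates for every $t$, and any weight vector is a non-negative combination of these prefixes.

\subsubsection{Discussion}

Several of the ingredients have earlier sources.

\begin{enumerate}
\item Passing to the product code is the idea of \cite{KPS25b}. Our averaging identity is a direct form of their entrywise comparison of matrices. It needs no orderings, crossing matrices, copositivity, or auxiliary variables.
\item The algorithm is a linear-algebraic version of the cut sparsifier of Abraham, Durfee, Koutis, Krinninger, and Peng \cite{ADKKP16}, which peels off maximum spanning forests and samples the rest, following \cite{NI92, FHHP11, Kou14}. Peeling off spanning sets of coordinates also appears in \cite{KPS25a}. Iterated halving with geometrically growing errors is standard; see, e.g., \cite{RR26, BKMT26}.
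\item The observation that a light codeword is very light on one of many disjoint bases underlies Karger's counting of cuts by tree packings \cite{Kar00} and the Brouwer--Zimmermann minimum distance algorithm (see \cite{Gra06}). Splitting weights into layers goes back at least to Bencz\'ur and Karger \cite{BK96}.
\item What we add is the analysis in Section~\ref{sec:analysis}, which applies this observation to every prefix of the coordinates, using the bases that the algorithm has already built. It takes the place of the decomposition theorems, contraction arguments, strengths, and weight classes in earlier proofs. We have not seen it used for code sparsification before. We claim no novelty for the size bound, since a comparable one follows by combining \cite{KPS25b} with \cite{Qua24}.
\end{enumerate}

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:codes} constructs sparsifiers of weighted codes, and Section~\ref{sec:csp} deduces Theorem~\ref{thm:main}.

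\section{Preliminaries}\label{sec:prelim}

We write $[t]=\{1,\dots,t\}$, and $\ip{\cdot}{\cdot}$ for the standard bilinear form on $\F_p^d$. For a real vector $w$ and a set $A$ of indices, $w(A)=\sum_{i\in A}w_i$.

\begin{definition}
A \emph{weighted code} is a list of vectors $v_1,\dots,v_m\in\F_p^d$ with weights $w_1,\dots,w_m\ge0$. The \emph{support} of a message $u\in\F_p^d$ is
\[
S(u)=\{i\in[m]:\ip{v_i}{u}\neq0\}.
\]
Non-negative weights $\hat w$ form a \emph{$(1\pm\eps)$ code sparsifier} if $\hat w(S(u))\in(1\pm\eps)\,w(S(u))$ for all $u\in\F_p^d$. The \emph{size} of $\hat w$ is its number of non-zero entries.
\end{definition}

The following is the only result we use without proof.

\begin{lemma}[Hoeffding \cite{Hoe63}]\label{lem:hoeffding}
If $(\sigma_i)_{i\in A}$ are independent uniform signs, $A\neq\emptyset$, and $\lambda\ge0$, then $\Pr[|\sigma(A)|>\lambda]\le2\exp(-\lambda^2/(2|A|))$.
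\end{lemma}

\section{Sparsification of Weighted Codes}\label{sec:codes}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:code}
Given $\eps\in(0,1)$ and a weighted code $v_1,\dots,v_m\in\F_p^d$, a $(1\pm\eps)$ code sparsifier of size $O(d\log(dp/\eps)/\eps^2)$ can be computed in time $\mathrm{poly}(m,d,\log p)$ with probability at least $1-1/d$.
\end{theorem}

\subsection{The Halving Procedure}

For a weighted code with $m\ge2d$ vectors, set
\[
k=\Big\lfloor\frac{m}{2d}\Big\rfloor\ge\frac{m}{4d},
\qquad
\delta=\delta(m)=\sqrt{\frac{8d\ln(mp)}{m}},
\qquad\text{so that}\qquad
\delta^2k\ge2\ln(mp).
\]
The procedure \textsc{Halve} has three steps.

\begin{enumerate}
\item Relabel the vectors so that $w_1\ge\dots\ge w_m$. Start with empty sets $B_1,\dots,B_k$ and $R$.
\item For $i=1,\dots,m$, put $i$ into the first $B_j$ for which $v_i\notin\Span\{v_\ell:\ell\in B_j\}$. If there is no such $j$, put $i$ into $R$.
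\item Draw independent uniform signs $(\sigma_i)_{i\in R}$, and negate all of them if a majority are $+1$. Return $w'_i=(1+\sigma_i)w_i$ for $i\in R$, and $w'_i=w_i$ for $i\notin R$.
\end{enumerate}

The sets $B_1,\dots,B_k,R$ partition $[m]$ and do not depend on the signs. By construction, the vectors in each $B_j$ are linearly independent, and
\begin{equation}\label{eq:span}
v_i\in\Span\{v_\ell:\ell\in B_j,\ \ell<i\}\qquad\text{for all } i\in R \text{ and } j\in[k].
\end{equation}

\subsection{Analyzing One Round}\label{sec:analysis}

Call a set $T$ a \emph{prefix} if $T=S(u)\cap[t]$ for some $u\in\F_p^d$ and $t\in[m]$. Let $\cF_s$ be the family of sets $T\cap R$, where $T$ ranges over the prefixes with $\min_j|T\cap B_j|=s$.

\begin{claim}\label{clm:count}
The family $\cF_0$ contains only the empty set, and $|\cF_s|\le(mp)^{2s}$ for $s\ge1$.
\end{claim}

\begin{proof}
Let $T=S(u)\cap[t]$ and $|T\cap B_j|=s$. By \eqref{eq:span}, the values $\ip{v_\ell}{u}$ for $\ell\in B_j\cap[t]$ linearly determine the values $\ip{v_i}{u}$ for $i\in R\cap[t]$, and hence they determine $T\cap R$. Exactly $s$ of the former values are non-zero. If $s=0$, it follows that $T\cap R=\emptyset$. If $s\ge1$, then $T\cap R$ is determined by $t$ and the $s$ pairs $(\ell,\ip{v_\ell}{u})$ with $\ell\in T\cap B_j$, since any one such $\ell$ identifies $j$. There are at most $m(mp)^s\le(mp)^{2s}$ choices for this data.
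\end{proof}

\begin{lemma}\label{lem:halve}
The output $w'$ of \textsc{Halve} has size at most $3m/4$. With probability at least $1-1/m^2$, it is a $(1\pm\delta)$ code sparsifier.
\end{lemma}

\begin{proof}
We have $|R|\ge m-kd\ge m/2$, and at least half of $R$ receives weight zero. This gives the size bound.

Next we show that, with probability at least $1-1/m^2$,
\begin{equation}\label{eq:prefix}
|\sigma(T\cap R)|\le\delta|T|\qquad\text{for every prefix } T.
\end{equation}
Negating all the signs does not affect this event, so we may treat them as independent. For a non-empty $A\in\cF_s$, Lemma~\ref{lem:hoeffding} and the inequality $(|A|+ks)^2\ge4|A|ks$ give
\[
\Pr\big[|\sigma(A)|>\delta(|A|+ks)\big]\le2e^{-2\delta^2ks}\le2(mp)^{-4s}.
\]
By Claim~\ref{clm:count}, the probability that this happens for some $s$ and some $A\in\cF_s$ is at most $\sum_{s\ge1}2(mp)^{-2s}\le1/m^2$. Otherwise \eqref{eq:prefix} holds, because a prefix $T$ with $\min_j|T\cap B_j|=s$ has $|T|\ge|T\cap R|+ks$.

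Finally, put $w_{m+1}=0$ and $\Delta_t=w_t-w_{t+1}\ge0$, so that $w_i=\sum_{t\ge i}\Delta_t$. If \eqref{eq:prefix} holds, then every support $S=S(u)$ satisfies
\[
|w'(S)-w(S)|
=\Big|\sum_{t=1}^m\Delta_t\,\sigma(S\cap[t]\cap R)\Big|
\le\delta\sum_{t=1}^m\Delta_t\,|S\cap[t]|
=\delta\,w(S).\qedhere
\]
\end{proof}

\subsection{Iterating the Procedure}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
Let $M=\lceil Kd\ln(dp/\eps)/\eps^2\rceil$, where the absolute constant $K$ is large enough that $M\ge2d$ and $\delta(M)\le\eps/112$. Such a $K$ exists because $\delta(M)^2=O(\eps^2\log(K)/K)$. While more than $M$ vectors have non-zero weight, apply \textsc{Halve} to those vectors.

There are $O(\log m)$ rounds. Each consists of sorting and polynomially many Gaussian eliminations, and weights are only compared, doubled, or set to zero. So the running time is polynomial. Each input size $m'>M$ occurs at most once, so by Lemma~\ref{lem:halve} the probability that some round fails is at most $\sum_{m'>M}1/m'^2\le1/M\le1/d$.

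Suppose that no round fails, and number the rounds $j=0,1,\dots$ backwards from the last. Round $j$ has more than $(4/3)^jM$ input vectors. The function $\delta(\cdot)$ is decreasing on $[M,\infty)$, so the error $\delta_j$ of this round satisfies
\[
\delta_j^2\le\delta\big((4/3)^jM\big)^2\le(j+1)(3/4)^j\,\delta(M)^2 .
\]
Hence $\sum_j\delta_j\le\delta(M)\sum_{j\ge0}(j+1)(\sqrt3/2)^j\le56\,\delta(M)\le\eps/2$. In total, the weight of each support is multiplied by a factor between $\prod_j(1-\delta_j)\ge1-\eps/2$ and $\prod_j(1+\delta_j)\le e^{\eps/2}\le1+\eps$.
\end{proof}

\section{Spectral Sparsification of Field-Affine CSPs}\label{sec:csp}

It remains to express the energy in terms of a code.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $y\in\zo^n$, let $\bar y=(y,1)\in\F_p^{n+1}$. Each constraint has the form $c_i(y)=\mathbf{1}[\ip{g_i}{\bar y}\neq0]$, where $g_i\in\F_p^{n+1}$ lists the total coefficient of each variable, followed by $-b$. Consider the code with vectors $v_i=g_i\otimes g_i$ and weights $w_i$, for which $d=(n+1)^2$. For $y,z\in\zo^n$,
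\[
\ip{v_i}{\bar y\otimes\bar z}=\ip{g_i}{\bar y}\cdot\ip{g_i}{\bar z}.
\]
Since $\F_p$ is a field, $i\in S(\bar y\otimes\bar z)$ if and only if $c_i(y)=c_i(z)=1$.

Now fix $x\in[0,1]^n$, and let $y=x^{(\theta)}$ and $z=x^{(\theta')}$ for independent uniform $\theta,\theta'\in[0,1]$. Then
\begin{equation}\label{eq:energy}
Q_C(x)=\sum_{i=1}^m w_i\cdot\Pr\big[c_i(y)=c_i(z)=1\big]=\E\big[w\big(S(\bar y\otimes\bar z)\big)\big].
\end{equation}
Let $\hat w$ be the code sparsifier from Theorem~\ref{thm:code}, and let $\hat C$ be the CSP with weights $\hat w$. Identity \eqref{eq:energy} also holds for $\hat C$ and $\hat w$. For every $y$ and $z$ we have $\hat w(S(\bar y\otimes\bar z))\in(1\pm\eps)\,w(S(\bar y\otimes\bar z))$, and taking expectations gives $Q_{\hat C}(x)\in(1\pm\eps)Q_C(x)$. The size, running time, and success probability are those of Theorem~\ref{thm:code} with $d=(n+1)^2$.
\end{proof}

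This completes the proof. We close with a strengthening that is not needed above.

\begin{remark}\label{rmk:field}
The size can be made $O(n^2\log(2n/\eps)/\eps^2)$, independently of $p$. In the proof of Claim~\ref{clm:count}, let $s\ge1$, let $V$ be the span of the vectors indexed by $B_j\cap[t]$, and let $V_0$ be the span of those indexed by $(B_j\cap[t])\setminus T$. Then $V_0$ has codimension $s$ in $V$. The vectors indexed by $(R\cap[t])\setminus T$ lie in $V$, so $V_0$ and at most $s$ of them span a space $V_1$ that contains all of them. Every vector of $V_1$ is orthogonal to $u$, and therefore
\[
T\cap R=\{i\in R\cap[t]:v_i\notin V_1\}.
\]
This set is determined by $t$, the $s$ elements of $T\cap B_j$, and the at most $s$ added indices. Thus $|\cF_s|\le m^{2s+1}\le(m^2)^{2s}$, and Lemma~\ref{lem:halve} holds with $\ln(mp)$ replaced by $\ln(m^2)$ in the definition of $\delta$. The proof of Theorem~\ref{thm:code} then goes through with $M=\lceil Kd\ln(2d/\eps)/\eps^2\rceil$.
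\end{remark}

\end{document}
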